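# A short proof of the Böttcher–Widom formula for Toeplitz determinants with nonzero winding number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Böttcher and Widom's *Szegö via Jacobi* is an exact formula for Toeplitz determinants whose symbol has nonzero winding number. We prove it from the definitions by two block matrix multiplications. The proof uses no formula for the inverse of a Toeplitz matrix, no resolvent identities, and no theorem on minors. We also derive the other three theorems of that paper, and the block case, from the same computation.

## 1. The theorem and its known proofs

Let $\varphi$ be a bounded function on the unit circle with Fourier coefficients $\varphi_k$, and put $\tilde\varphi(t)=\varphi(1/t)$. The matrices

$$T(\varphi)=(\varphi_{j-k})_{j,k\ge1},\qquad H(\varphi)=(\varphi_{j+k-1})_{j,k\ge1}$$

act on $\ell^2(\mathbb N)$ with norm at most $\|\varphi\|_\infty$. Let $P_m$ be the projection onto the first $m$ coordinates, and let $Q_m=I-P_m$. Write $[X]_m$ for the upper left $m\times m$ corner of a matrix $X$. Put $T_m(\varphi)=[T(\varphi)]_m$ and $D_m(\varphi)=\det T_m(\varphi)$. Left multiplication by $T(t^{-n})$ deletes the first $n$ rows of a matrix.

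Throughout, $a=a_-a_+$ is a Wiener–Hopf factorization. This means that $a_+^{\pm1}$ are bounded with vanishing Fourier coefficients of negative index, and $a_-^{\pm1}$ are bounded with vanishing Fourier coefficients of positive index. We normalize by $(a_-)_0=1$ and set

$$G=(a_+)_0,\qquad b=a_-a_+^{-1},\qquad c=a_-^{-1}a_+,$$

$$K=H(b)H(\tilde c),\qquad K_n=H(b)Q_nH(\tilde c).$$

This includes the setting of [BW], which is:

**(H)** The function $a$ belongs to the Hölder class $C^\beta$, where $\beta>1/2$ and $\beta\notin\mathbb N$, and it has no zeros and winding number zero.

Indeed, under (H) take $a_-=\exp\sum_{k<0}(\log a)_kt^k$ and $a_+=\exp\sum_{k\ge0}(\log a)_kt^k$. These functions and their reciprocals lie in $C^\beta$, by Privalov's theorem that the Riesz projection preserves $C^\beta$. Here $G=\exp(\log a)_0$.

The following contains the main theorem of [BW], their Theorem 1.3.

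**Theorem 1.** *Let $n,\kappa\ge1$ and $m=n+\kappa$. If one of*

$$T_m(a),\qquad N=I-KQ_m,\qquad M=I-K_nQ_\kappa$$

*is invertible, then all three are. In that case*

$$D_n(t^{-\kappa}a)=(-1)^{n\kappa}D_{n+\kappa}(a)\,F_{n,\kappa},\tag{1}$$

*where*

$$F_{n,\kappa}=\det\big[T(t^{-n})N^{-1}T(b)\big]_\kappa=\det\big[M^{-1}T(t^{-n}b)\big]_\kappa .\tag{2}$$

### Previous work

Fisher and Hartwig [FH] used Jacobi's theorem on complementary minors to reduce $D_n(t^{-\kappa}a)$ to a minor of $T_m(a)^{-1}$, and obtained asymptotic formulas. Böttcher and Silbermann [BS] proved the asymptotic formula in the form given in [BW].

Widom [W2, Lemma 3.2] found an exact expression for the minor. Identifying it with (2) requires a further computation, carried out in [BW, Remark 7.2]. Carey and Pincus [CP] obtained a related asymptotic formula through their theory of Steinberg symbols and joint torsion.

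The simplest proof of (1)–(2) that I know of is the one in [BW, Section 5]. It has four stages.

1. Jacobi's theorem reduces the problem to a minor of $T_m(a)^{-1}$.
2. The inversion formula
$$T_m(a)^{-1}=P_mT(a_+^{-1})\Big(I-T(c)Q_m(I-Q_mKQ_m)^{-1}Q_mT(b)\Big)T(a_-^{-1})P_m$$
and its invertibility criterion are imported from [B1]. The formula goes back to [BS]. Its proof rests in turn on a general formula for the inverse of a compression.
3. A chain of resolvent identities converts the result into an expression in $N^{-1}$.
4. An intertwining argument passes from $N$ to $M$.

More recently, Gamayun and Zhuravlev [GZ] recovered the asymptotic formulas by a Riemann–Hilbert method. Petrov [P] proved a Fredholm determinant identity for "tilted" Toeplitz minors, which include $D_n(t^{-\kappa}a)$. His formula is different from (1): it involves an oblique projection and an $n\times n$ Gram determinant, which is assumed to be nonzero.

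### What is new

The contribution of this note is the proof in Section 2. It rests on one observation:

> Left multiplication by the single operator $A=T(a)T(a_-^{-1})$ makes $I-K$ lower triangular and makes $T(b)$ upper triangular.

After multiplication by $A$, the first $m$ equations of the infinite system $NY=T(b)$ therefore form a closed finite system, and (1) is Cramer's rule for that system. Stages 2 and 3 above, together with the proof of the imported formula, are replaced by the one-line identity (5) below. The matrix $T_m(a)^{-1}$ never appears.

Two ingredients are borrowed. The factorization of $I-K$ into four triangular operators is standard; see [BaW, B2, BW]. Multiplying a matrix that contains columns of the identity, so as to get a block triangular product, is the textbook device behind both Cramer's rule and Jacobi's theorem. Petrov [P, Section 2] uses it for Fredholm determinants.

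Section 2 is a complete proof of Theorem 1. Sections 3–5 are needed only for the other results of [BW].

## 2. Proof of Theorem 1

Splitting the sum $(\varphi\psi)_{j-k}=\sum_{l\in\mathbb Z}\varphi_{j-l}\psi_{l-k}$ into the parts $l\ge1$ and $l\le0$ gives the familiar rule

$$T(\varphi\psi)=T(\varphi)T(\psi)+H(\varphi)H(\tilde\psi).\tag{3}$$

The last term vanishes if $T(\varphi)$ is upper triangular or $T(\psi)$ is lower triangular.

Put $U=T(a_-)$ and $L=T(a_+)$. By (3), these have inverses $T(a_-^{-1})$ and $T(a_+^{-1})$. The matrices $U^{\pm1}$ are upper triangular with unit diagonal, and $L^{\pm1}$ are lower triangular. Again by (3),

$$T(a)=UL,\qquad T(b)=UL^{-1},\qquad T(c)=U^{-1}L,\qquad I-K=T(b)T(c).$$

Hence the invertible operator $A=T(a)U^{-1}=ULU^{-1}$ satisfies

$$A\,T(b)=U,\qquad A\,(I-K)=L.\tag{4}$$

**Step 1: invertibility.** Since $N=P_m+(I-K)Q_m$, we have

$$AN=AP_m+LQ_m=\begin{pmatrix}[A]_m&0\\ *&L\end{pmatrix}.\tag{5}$$

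The block form holds because $L$ is lower triangular and Toeplitz. Since $U^{-1}$ is upper triangular with unit diagonal, $[A]_m=T_m(a)[U^{-1}]_m$ has determinant $D_m(a)$. As $A$ and $L$ are invertible, (5) shows that $N$ is invertible if and only if $T_m(a)$ is.

**Step 2: the formula.** Assume that they are invertible, and put $Y=N^{-1}T(b)$. By (4), $(AN)Y=U$. So by (5),

$$[A]_m[Y]_m=[U]_m .$$

Write the first $\kappa$ columns of $[Y]_m$ as $\binom{Z}{\Phi}$, where $\Phi=[T(t^{-n})Y]_\kappa$ consists of their last $\kappa$ rows. Then

$$[A]_m\begin{pmatrix}I_n&Z\\0&\Phi\end{pmatrix}
=\begin{pmatrix}*&[U]_\kappa\\ T_n(t^{-\kappa}a)\,[U^{-1}]_n&0\end{pmatrix}.\tag{6}$$

Indeed, the product consists of the first $n$ columns of $[A]_m$ followed by the first $\kappa$ columns of $[U]_m$. Its lower left $n\times n$ block is as shown because deleting the first $\kappa$ rows of $A$ leaves $T(t^{-\kappa}a)U^{-1}$.

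Taking determinants in (6) gives

$$D_m(a)\det\Phi=(-1)^{n\kappa}D_n(t^{-\kappa}a).$$

This is (1), with the first expression in (2).

**Step 3: the second expression.** From $K_{jk}=\sum_{r\ge0}b_{j+r}c_{-k-r}$ we see that $K_n$ is $K$ with its first $n$ rows and columns deleted. Thus

$$N=\begin{pmatrix}I_n&*\\0&M\end{pmatrix},$$

so $M$ is invertible if and only if $N$ is. Deleting the first $n$ rows of $NY=T(b)$ gives $M\,T(t^{-n})Y=T(t^{-n}b)$. Hence $\Phi=[M^{-1}T(t^{-n}b)]_\kappa$. ∎

## 3. A version with no invertibility assumption

The same computation gives a formula that remains valid when $D_{n+\kappa}(a)=0$. From here on we use the standard properties of the determinant of an operator of the form identity plus trace class [GK, Chapter IV]. It is multiplicative, it is invariant under similarity, and on a block triangular operator it is the product of the determinants of the diagonal blocks.

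**Theorem 2.** *The operator $I-K$ is invertible. Suppose that $K$ is trace class, and put $E=1/\det(I-K)$. Then for all $n\ge1$ and $\kappa\ge0$,*

$$D_n(t^{-\kappa}a)=(-1)^{n\kappa}\,G^{n+\kappa}E\,\det\Big(T(t^{-n}b)P_\kappa+(I-K_n)Q_\kappa\Big).\tag{7}$$

For $\kappa=0$ the last determinant is $\det(I-K_n)=\det(I-Q_nKQ_n)$. So (7) contains the formula of Geronimo–Case [GC] and Borodin–Okounkov [BO], which is Theorem 1.1 of [BW].

*Proof.* By (4), $I-K$ has the inverse $L^{-1}A$.

Let $m=n+\kappa$, and let $X$ be $N$ with its columns $n+1,\dots,m$ replaced by the first $\kappa$ columns of $T(b)$. Let $C$ consist of the first $n$ columns of $[A]_m$ followed by the first $\kappa$ columns of $[U]_m$. This is the matrix on the right of (6), so $\det C=(-1)^{n\kappa}D_n(t^{-\kappa}a)$. The block form of $N$ in Step 3, together with (4) and (5), gives

$$X=\begin{pmatrix}I_n&*\\0&T(t^{-n}b)P_\kappa+(I-K_n)Q_\kappa\end{pmatrix},
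\qquad
L^{-1}AX=\begin{pmatrix}[L^{-1}]_m\,C&0\\ *&I\end{pmatrix}.$$

Both $X-I$ and $L^{-1}A-I$ are trace class, and $L^{-1}$ has diagonal entries $1/G$. Taking determinants gives $E\det X=G^{-m}\det C$, which is (7). ∎

## 4. Asymptotics

Part (a) below is the strong Szegő limit theorem as stated in [BW, Theorem 1.2]. Part (b) contains [BW, Theorem 1.4], where the error in $F_{n,\kappa}$ is stated as $O(n^{-3\beta})$. The estimates follow [BS, BW]. The evaluation of $E$ follows Widom [W1]; we include a proof of the case of the Pincus–Helton–Howe formula that it needs (compare [Eh]).

**Theorem 3.** *Assume (H). Then $K$ is trace class, and the following hold as $n\to\infty$.*

*(a) We have $D_n(a)=G^nE\,\big(1+O(n^{1-2\beta})\big)$, where*

$$E=\det T(a)T(a^{-1})=\exp\sum_{k\ge1}k(\log a)_k(\log a)_{-k}=\exp\sum_{k\ge1}k(\log b)_k(\log c)_{-k}.$$

*(b) For fixed $\kappa\ge1$, we have $F_{n,\kappa}=D_\kappa(t^{-n}b)+O(n^{-(\kappa+2)\beta})$, and*

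$$D_n(t^{-\kappa}a)=(-1)^{n\kappa}G^{n+\kappa}E\,\Big(D_\kappa(t^{-n}b)+O(n^{-(\kappa+2)\beta})\Big)\Big(1+O(n^{1-2\beta})\Big).$$

*Proof.* **Estimates.** Let $\varepsilon_n(\varphi)$ be the uniform distance from $\varphi$ to the trigonometric polynomials of degree at most $n$. Jackson's theorem says that $\varepsilon_n(\varphi)=O(n^{-\beta})$ for $\varphi\in C^\beta$.

Subtracting such a polynomial from $\varphi$ does not change $H(\varphi)Q_n$. Hence $\|H(\varphi)Q_n\|\le\varepsilon_n(\varphi)$. In particular, column $k+1$ of $H(\varphi)$ has norm at most $\varepsilon_k(\varphi)$, so the squared Hilbert–Schmidt norm of $H(\varphi)Q_n$ is at most $\sum_{k\ge n}\varepsilon_k(\varphi)^2$. The same bounds hold for the transpose $Q_nH(\varphi)$. Likewise, $\|T(t^{-n}b)P_\kappa\|\le\varepsilon_{n-\kappa}(b)$ for $n\ge\kappa$.

It follows that $K=K_0$ is trace class. Writing $\|\cdot\|_1$ for the trace norm, we also get

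$$\|K_n\|_1=O(n^{1-2\beta}),\qquad \|K_n\|=O(n^{-2\beta}),\qquad \|T(t^{-n}b)P_\kappa\|=O(n^{-\beta}).\tag{8}$$

Since $|\det(I-K_n)-1|\le e^{\|K_n\|_1}-1$, the asymptotic formula in (a) follows from (7) with $\kappa=0$.

By (8), $M$ is invertible for large $n$, and $\|M^{-1}-I\|=O(n^{-2\beta})$. So Theorem 1 applies, and

$$[M^{-1}T(t^{-n}b)]_\kappa=T_\kappa(t^{-n}b)+O(n^{-3\beta}).$$

The entries of $T_\kappa(t^{-n}b)$ are $O(n^{-\beta})$. Expanding the determinant therefore gives an error $O(n^{-3\beta}n^{-(\kappa-1)\beta})$, which is the first claim of (b). The second follows from (1) and the asymptotic formula in (a).

**The constant.** By similarity,

$$E=\det L^{-1}A=\det AL^{-1}=\det (UL)(U^{-1}L^{-1})=\det T(a)T(a^{-1}).$$

Put $R=T(\log a_-)$ and $B=T(\log a_+)$. By (3), $U=e^R$ and $L=e^B$, so $A=e^{B_1}$ with $B_1=e^RBe^{-R}$. Also by (3),

$$RB-BR=H(\log a)H(\widetilde{\log a}).$$

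This is a product of Hilbert–Schmidt operators, and its trace is $\sigma=\sum_{k\ge1}k(\log a)_k(\log a)_{-k}$. Therefore

$$B_1-B=\int_0^1e^{sR}(RB-BR)e^{-sR}\,ds$$

is trace class with trace $\sigma$.

The function $W(s)=e^{-sB}e^{sB_1}$ satisfies $W(0)=I$ and $W(1)=L^{-1}A$. Its derivative $e^{-sB}(B_1-B)e^{sB_1}$ is continuous in trace norm. Hence $W(s)-I$ is trace class, and

$$\frac{(\det W)'}{\det W}=\operatorname{tr}\,W'W^{-1}=\operatorname{tr}\,e^{-sB}(B_1-B)e^{sB}=\sigma .$$

Thus $E=e^\sigma$. Finally, $(\log b)_k=-(\log a)_k$ and $(\log c)_{-k}=-(\log a)_{-k}$ for $k\ge1$, which gives the last expression for $E$. ∎

## 5. Positive winding numbers and block symbols

Positive winding numbers reduce to negative ones by transposition, since $D_n(t^\kappa a)=D_n(t^{-\kappa}\tilde a)$.

The proof also gives the extensions in [BW, Remarks 7.4 and 7.5]. Let $a$ be a $d\times d$ matrix function with two Wiener–Hopf factorizations $a=u_-u_+=v_+v_-$, not necessarily normalized. Rows and columns are now counted in blocks. Put

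$$b=v_-u_+^{-1},\quad c=u_-^{-1}v_+,\quad A=T(a)T(v_-^{-1}),\quad U=T(u_-),\quad L=T(v_+).$$

Then $bc=I$, and $A=T(u_-)T(u_+)T(v_-^{-1})$ is invertible. By (3),

$$AT(b)=T(a)T(u_+^{-1})=U,\qquad A(I-K)=UT(c)=L.$$

These are the relations (4). The matrix identities of Steps 1–3 and Section 3 therefore hold, with $T(v_-^{-1})$ in place of the factor $U^{-1}$.

Only the determinants of the triangular factors and the sign change. For each factor $w$, write $g(w)=\det w_0$. Then

$$\det[A]_m=g(v_-)^{-m}D_m(a),\qquad \det[L]_m=g(v_+)^m,$$

$$\det C=(-1)^{n\kappa d}\,g(u_-)^\kappa g(v_-)^{-n}D_n(t^{-\kappa}a).$$

Consequently, Theorems 1 and 2 hold with $G=g(v_+)g(v_-)$ and with $(-1)^{n\kappa}$ replaced by

$$(-1)^{n\kappa d}\big(g(u_-)g(v_-)\big)^{-\kappa}.$$

In the notation of [BW], this factor is $(-1)^{n\kappa d}G(a)^{-\kappa}G(c)^\kappa$.

If the factors lie in $C^\beta$, the proof of Theorem 3 applies with the same replacement, including the identity $E=\det T(a)T(a^{-1})$. As in [BW], the two exponential expressions for $E$ are asserted only for scalar symbols.
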